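\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cS{\mathcal{S}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\bw{\mathbf{w}}
\def\fL{\mathfrak{L}}
\def\fl{\mathfrak{l}}
\def\fp{\mathfrak{p}}
\def\dT{d_{\mathrm T}}
\def\eps{\varepsilon}

\begin{document}
\allowdisplaybreaks

\centerline{\LARGE Deformed operator means without}
\medskip
\centerline{\LARGE continuity or bounded support}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a monotone, congruence invariant and normalized mean of probability measures on the
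positive invertible operators of an infinite-dimensional Hilbert space, and let $\sigma$ be a
Kubo--Ando mean other than the left trivial one. We find the natural domain of $M$ and prove that
Hiai's equation $X=M(X\sigma\mu)$ has a unique solution whenever its right-hand side is defined.
The solution is a mean of the same kind, and its natural domain is determined exactly. Neither
continuity of $M$ nor boundedness of the support of $\mu$ is assumed. Without congruence
invariance, uniqueness can fail. We also solve two problems of Hiai on deformed means.

\bigskip\noindent
{\it 2020 Mathematics Subject Classification:} Primary 47A64; Secondary 47H07, 47H10, 60B05

\bigskip\noindent
{\it Key words and phrases:} Operator mean, deformed mean, probability measure, concave operator,
generalized Karcher equation, weighted power mean
\end{abstract}

\section{Introduction}

Kubo and Ando \cite{KA} identified the two-variable operator means $\sigma$ with the positive
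operator monotone functions $f$ on $(0,\infty)$ such that $f(1)=1$, through the formula
$X\sigma A=X^{1/2}f(X^{-1/2}AX^{-1/2})X^{1/2}$. Hiai \cite[Theorem 2.11]{Hi} proved that if
$\tau,\sigma$ are such means and $\sigma$ is not the left trivial mean $\fl$, then
$$
X=(X\sigma A)\tau(X\sigma B)
$$
has a unique positive invertible solution $A\tau_\sigma B$, and that $\tau_\sigma$ is again a
Kubo--Ando mean. The construction generalizes the definition of the power means by Lim and
P\'alfia \cite{LP1}. It was carried over to means of $n$ variables in \cite{Hi,HSW}.

The most general version known to us is that of Hiai and Lim \cite[Theorem 3.1]{HL}. It concerns
the equation
\begin{equation}\label{eq-intro}
X=M(X\sigma\mu),
\end{equation}
where $X\sigma\mu$ is the image of a probability measure $\mu$ under $A\mapsto X\sigma A$. They
assume that $M$ is strongly continuous along monotone sequences and that $\mu$ has bounded support
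in the Thompson metric. Their existence proof uses both assumptions, and their uniqueness proof
uses the second. Measures of unbounded support, which are mentioned in \cite[Section 5]{Hi}, have
been treated for particular equations. Lim and P\'alfia \cite{LP2} solved the Karcher equation
under a first moment condition. L\'eka and P\'alfia (\cite[Theorem 6.5]{LeP}, see also
\cite[Section 4]{LeP2}) solved the generalized Karcher equations of \cite{Pa} for integrable data,
which covers \eqref{eq-intro} when $M$ is the arithmetic or the harmonic mean.

In this paper we remove both assumptions. Let the Hilbert space be infinite-dimensional, and let
$M$ be any monotone, congruence invariant and normalized map on the measures of bounded support. We
show that $M$ is automatically concave and extends to a natural domain $\cD(M)$. Equation
\eqref{eq-intro} then has a unique solution $M_\sigma(\mu)$ as soon as $f_*\mu\in\cD(M)$, that is,
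as soon as it makes sense. The fixed point iteration converges geometrically in norm, $M_\sigma$
has all the properties just listed, and
$$
\cD(M_\sigma)=\{\mu:f_*\mu\in\cD(M)\}.
$$
In particular, if $f$ is bounded above and away from zero, then \eqref{eq-intro} is uniquely
solvable with no moment condition at all.

Section 2 contains the main theorem. It is stated for random operators, so that two variables,
$n$ variables and probability measures are covered at once, and it gives a necessary and sufficient
condition for all the deformation equations of an operator mean to be solvable. Section 3 treats
means that need not be concave. There we show that the axioms of \cite{HL} do not imply uniqueness
beyond bounded support, and we determine the $\sigma$ for which uniqueness always holds. The
results on probability measures described above are proved in Section 4. In Section 5 we solve
Problems 4.12 and 3.12 of \cite{Hi}: the continuity theorems of that paper hold in operator norm
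in every dimension, and only the weighted power means satisfy $\sigma_\sigma=\sigma$.

\section{Main theorem}

Let $\cH\ne\{0\}$ be a complex Hilbert space and $\bP$ the set of positive invertible operators on
it. We write $X<Y$ if $Y-X\in\bP$, and put $\Sigma_\delta:=\{X:\delta I\le X\le\delta^{-1}I\}$. The
Thompson metric
$$
\dT(X,Y):=\min\{\alpha\ge0:e^{-\alpha}X\le Y\le e^\alpha X\}
$$
is complete and induces the norm topology on $\bP$. We use the following standard facts about a
Kubo--Ando mean $\sigma$ with representing function $f$ (see \cite{KA}). The function $f$ is
concave and analytic, $f'(1)\in[0,1]$, and $f'(1)=0$ only for $\sigma=\fl$. The mean $\sigma$ is
jointly concave and homogeneous, and for every $C\in B(\cH)$,
\begin{equation}\label{eq-KA}
C^*XC\le X',\quad C^*YC\le Y'\quad\Longrightarrow\quad C^*(X\sigma Y)C\le X'\sigma Y'.
\end{equation}
The adjoint $X\sigma^*Y:=(X^{-1}\sigma Y^{-1})^{-1}$ is represented by $f^*(t):=1/f(1/t)$, which
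has the same derivative at $1$ as $f$.

Fix a probability space $\Omega$, and let $|E|$ denote the probability of an event $E$. Let $L^0$
be the set of strongly measurable maps $A:\Omega\to\bP$, with all relations understood almost
everywhere. Let $L^\infty$ consist of those with values in some $\Sigma_\delta$. We call
$A,B\in L^0$ \emph{comparable} if $c^{-1}A\le B\le cA$ for a constant $c$. The symbol $\|A\|$ means
the function $\omega\mapsto\|A(\omega)\|$, and
$$
A_E:=A\ \text{ on }E,\qquad A_E:=I\ \text{ off }E.
$$

A \emph{growth class} is a nonempty set $\cI$ of measurable functions $u:\Omega\to[0,\infty)$ such
that $u\in\cI$ and $0\le v\le c(1+u)$, with $v$ measurable and $c$ constant, imply $v\in\cI$. A
\emph{domain} is a set
$$
\cD=\{A\in L^0:\|A\|\in\cI,\ \|A^{-1}\|\in\cJ\},
$$
where $\cI,\cJ$ are growth classes. Examples are $L^\infty$, $L^0$, and the sets defined by the
usual moment conditions. A domain contains $L^\infty$. Together with $A$, it contains every $A_E$
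and every element comparable with $A$.

A \emph{mean} on $\cD$ is a map $M:\cD\to\bP$ that is monotone, positively homogeneous and
normalized by $M(I)=I$. Its \emph{adjoint} $M^*(A):=M(A^{-1})^{-1}$ is a mean on the domain
$\cD^{-1}$. We consider three further properties.
\begin{itemize}
\item[(C)] \emph{Concavity:} $M(A+B)\ge M(A)+M(B)$ for comparable $A,B\in\cD$.
\item[(K)] \emph{Transformer inequality:} if $A,B\in\cD$, $C\in B(\cH)$ and $C^*AC\le B$, then
$C^*M(A)C\le M(B)$.
\item[(T)] \emph{Negligible tails:} for every $A\in\cD$, $\|M(A_E)-I\|\to0$ as $|E|\to0$.
\end{itemize}
A mean satisfying (K) is called an \emph{operator mean}. It is \emph{congruence invariant}, that
is, $M(C^*AC)=C^*M(A)C$ for invertible $C$. Property (T) passes from $M$ to $M^*$. Means of $n$
variables correspond to $\Omega=\{1,\dots,n\}$ with the uniform measure, and for them (T) is
automatic.

A \emph{deforming family} is a family $\sigma=(\sigma_\omega)_{\omega\in\Omega}$ of Kubo--Ando
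means whose representing functions $f_\omega(t)$ are measurable in $\omega$ for each $t$ and
satisfy
$$
s:=\inf_\omega f_\omega'(1)>0.
$$
A single mean $\sigma\ne\fl$ is a deforming family, and so is a finite tuple of such means. We
define $X\sigma A$ and $f(A)=I\sigma A$ pointwise in $\omega$. Our equation is
\begin{equation}\label{eq-main}
X=F(X),\qquad\text{where}\quad F(X):=M(X\sigma A),\quad X\in\bP.
\end{equation}
For $X\in\Sigma_\delta$ we have $\delta f(A)\le X\sigma A\le\delta^{-1}f(A)$. Hence $F(X)$ is
defined for one $X$, or equivalently for all $X$, exactly when $A$ belongs to
$$
\cD_\sigma:=\{A\in L^0:f(A)\in\cD\}.
$$
This is a domain containing $\cD$. Indeed, $\|f(A)\|=f(\|A\|)$ and
$\|f(A)^{-1}\|=f^*(\|A^{-1}\|)$, and both $f$ and $f^*$ satisfy $f(u)\le1+u$ and
$f(c(1+u))\le c(1+f(u))$ for $c\ge1$.

The map $F$ is monotone and $F(cX)\le cF(X)$ for $c\ge1$, so it is nonexpansive for $\dT$. Also,
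\begin{equation}\label{eq-dual}
M(X\sigma A)^{-1}=M^*(X^{-1}\sigma^*A^{-1}).
\end{equation}

The first lemma uses the familiar direct sum argument; compare \cite{HP} and, for several
variables, \cite{Pa2}.

\begin{lemma}\label{L-concave}
If $\dim\cH=\infty$, then every operator mean is concave.
\end{lemma}

\begin{proof}
Choose isometries $V_1,V_2$ whose range projections $P_i=V_iV_i^*$ sum to $I$. For comparable
$A_1,A_2\in\cD$, the element $B:=V_1A_1V_1^*+V_2A_2V_2^*$ lies in $\cD$. It is invariant under
conjugation by the unitary $P_1-P_2$, so $M(B)$ commutes with $P_1$ and $P_2$. By (K),
$V_iM(A_i)V_i^*\le M(B)$, and therefore $\sum_iV_iM(A_i)V_i^*\le M(B)$. For $C:=V_1+V_2$ we have
$C^*BC=A_1+A_2$. Hence
$$
M(A_1+A_2)\ge C^*M(B)C\ge M(A_1)+M(A_2).\qedhere
$$
\end{proof}

We say that a monotone map $F:\bP\to\bP$ \emph{attracts to} $X_0\in\bP$ if $F(X_0)=X_0$ and, for
every $X\in\bP$, there is a $q\in(0,1)$ with $\|F^k(X)-X_0\|=O(q^k)$. In this case $X_0$ is the
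only fixed point, and iteration gives
\begin{equation}\label{eq-comp}
F(Y)\le Y\ \Longrightarrow\ X_0\le Y,\qquad F(Y)\ge Y\ \Longrightarrow\ X_0\ge Y.
\end{equation}
The next lemma is a form of Du's theorem on increasing concave operators \cite{Du}. We include the
short proof.

\begin{lemma}\label{L-Du}
Let $F:\bP\to\bP$ be monotone and concave. If $F(xI)\le xI$ and $F(x^{-1}I)>x^{-1}I$ for all large
$x$, then $F$ attracts to some $X_0\in\bP$.
\end{lemma}

\begin{proof}
Fix a large $x$, and put $U:=x^{-1}I$, $V:=xI$, $U_k:=F^k(U)$ and $V_k:=F^k(V)$. Then
$U\le U_k\le U_{k+1}\le V_{k+1}\le V_k\le V$. Choose $q\in(0,1)$ with $F(U)\ge qU+(1-q)V$. We claim
that $U_k\ge q^kU+(1-q^k)V_k$. This is trivial for $k=0$, and if it holds for $k$, then
$$
U_{k+1}\ge q^kF(U)+(1-q^k)V_{k+1}\ge q^{k+1}U+(1-q^{k+1})V_{k+1}.
$$
Thus $0\le V_k-U_k\le xq^kI$, and the two sequences have a common norm limit $X_0$. It is a fixed
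point because $U_{k+1}\le F(X_0)\le V_{k+1}$. If $U\le X\le V$, then $U_k\le F^k(X)\le V_k$, so
$\|F^k(X)-X_0\|\le xq^k$. Since $x$ can be arbitrarily large, the lemma follows.
\end{proof}

\begin{lemma}\label{L-barrier}
Let $M$ be a mean on $\cD$ satisfying {\rm(T)}, and let $A\in\cD_\sigma$.
\begin{itemize}
\item[\rm(a)] For each $c>1$, if $|E|$ is small enough, then $M((cI)\sigma A_E)<cI$ and
$M((c^{-1}I)\sigma A_E)>c^{-1}I$.
\item[\rm(b)] For all large $x$, $F(xI)<xI$ and $F(x^{-1}I)>x^{-1}I$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq-dual} it suffices to prove the first inequality in each part.

(a) Put $\theta:=1-s(1-c^{-1})\in(0,1)$. By concavity, $f_\omega(c^{-1})\le\theta$ for every
$\omega$. With $B:=\theta^{-1}f(A)\in\cD$ we therefore have
$$
(cI)\sigma A_E=cf(c^{-1}A_E)\le c\theta B_E.
$$
By (T), $c\theta M(B_E)\to c\theta I$ in norm as $|E|\to0$.

(b) Let $x\ge2$ and $E:=\{\|A\|>x/2\}$. Then $A\le(x/2)A_E$, and so
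$F(xI)\le(x/2)M((2I)\sigma A_E)$. Since $|E|\to0$ as $x\to\infty$, part (a) applies.
\end{proof}

\begin{thm}\label{T-main}
Let $M$ be a mean on a domain $\cD$.
\begin{itemize}
\item[\rm(1)] Suppose that $M$ satisfies {\rm(C)} and {\rm(T)}. For every deforming family $\sigma$
and every $A\in\cD_\sigma$, equation \eqref{eq-main} has a unique solution $M_\sigma(A)$, and $F$
attracts to it.
\item[\rm(2)] Under the same assumptions, $M_\sigma$ is a mean on $\cD_\sigma$ satisfying {\rm(C)}
and {\rm(T)}. It is an operator mean if $M$ is.
\item[\rm(3)] If $M$ is invariant under unitary congruences and does not satisfy {\rm(T)}, then
\eqref{eq-main} has no solution for some deforming family $\sigma$ and some $A\in\cD_\sigma$.
\end{itemize}
In particular, let $\dim\cH=\infty$ and let $M$ be an operator mean. Then \eqref{eq-main} is
solvable whenever it is defined if and only if $M$ satisfies {\rm(T)}. In that case the solution is
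unique, and $M_\sigma$ is an operator mean satisfying {\rm(T)}.
\end{thm}

\begin{proof}
(1) Any two elements $X\sigma A$ and $Y\sigma A$ are comparable. The concavity of $\sigma$ and (C)
thus show that $F$ is concave. Now apply Lemmas \ref{L-barrier}\,(b) and \ref{L-Du}.

(2) Clearly $M_\sigma(I)=I$. Let $A,B\in\cD_\sigma$ and $C^*AC\le B$, where $C$ is a positive
scalar or, if $M$ is an operator mean, any operator. Put $X:=M_\sigma(A)$. If $Y\in\bP$ and
$C^*XC\le Y$, then \eqref{eq-KA} gives $C^*(X\sigma A)C\le Y\sigma B$, whence
$$
C^*XC=C^*M(X\sigma A)C\le M(Y\sigma B).
$$
Start from a large $Y$ and iterate the map $Y\mapsto M(Y\sigma B)$. In the limit we get
$C^*XC\le M_\sigma(B)$. This proves monotonicity and homogeneity, and also (K) when $M$ has it.

If $A,B$ are comparable, $X:=M_\sigma(A)$ and $Y:=M_\sigma(B)$, then
$$
M((X+Y)\sigma(A+B))\ge M(X\sigma A)+M(Y\sigma B)=X+Y,
$$
and (C) follows from \eqref{eq-comp}. Finally, for each $c>1$, Lemma \ref{L-barrier}\,(a) and
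\eqref{eq-comp} give $c^{-1}I\le M_\sigma(A_E)\le cI$ when $|E|$ is small. This is (T).

(3) By \eqref{eq-dual} we may pass to $M^*$ if necessary. So we may assume that there are
$B\in\cD$, $\eta>0$ and events $E_k$ with $|E_k|\le2^{-k}$ and $\|M(B_{E_k})\|\ge1+\eta$. Put
$v:=1+\|B\|$, so that $vI\in\cD$. The operator $M((vI)_E)$ increases with $E$, and it is a scalar
by unitary invariance. Replacing $E_k$ by $\bigcup_{j\ge k}E_j$, we obtain events that decrease to
a null set and satisfy
$$
M((vI)_{E_k})\ge(1+\eta)I.
$$
Choose $\theta\in(0,1)$ with $\theta(1+\eta)>1$. Let $r:=1/k$ on $E_k\setminus E_{k+1}$ and $r:=1$
elsewhere, and define
$$
f_\omega(t):=\theta+\frac{1-\theta}2\Bigl(t^{r(\omega)}+\frac{2t}{1+t}\Bigr),\qquad
A:=\Bigl(\frac{4v}{1-\theta}\Bigr)^{1/r}I.
$$
This is a deforming family, since $f_\omega'(1)\ge(1-\theta)/4$. Moreover
$2vI\le f(A)\le(2v+1)I$, so $A\in\cD_\sigma$.

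Suppose that $X$ solves \eqref{eq-main}, and let $\lambda$ be the minimum of its spectrum. For
large $k$ we have $\lambda^{-r}\ge1/2$ on $E_k$. Hence
$f(\lambda^{-1}A)\ge(\theta+2v\lambda^{-r})I\ge\theta(vI)_{E_k}$, and
$$
X=M(X\sigma A)\ge\lambda M(f(\lambda^{-1}A))\ge\lambda\theta(1+\eta)I.
$$
This contradicts the choice of $\lambda$.

The last assertion follows from (1)--(3) and Lemma \ref{L-concave}.
\end{proof}

\begin{remark}
Hiai's theorem is the case where $\Omega$ has two points, because the operator means on $\bP^2$
are the Kubo--Ando means. To see this, write $M(I,tI)=h(t)I$. If $A=\sum_it_iP_i$ has finite
spectrum, then $M(I,A)$ commutes with each $P_i$, and (K) with $C=P_i$, used in both directions,
gives $M(I,A)=h(A)$. This extends to all $A\in\bP$ because $M$ is nonexpansive for $\dT$. So $h$ is
operator monotone, and by congruence invariance it represents $M$.
\end{remark}

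\section{Properties and examples}

Let $\fL$ be the set of operator monotone functions $g$ on $(0,\infty)$ with $g(1)=0$ and
$g'(1)=1$. Each $g\in\fL$ has the form
\begin{equation}\label{eq-rep}
g(t)=\int_{[0,1]}\frac{t-1}{(1-\lambda)t+\lambda}\,d\nu(\lambda)
\end{equation}
for a probability measure $\nu$; see \cite[Section 2]{Pa}. In particular,
\begin{equation}\label{eq-gbounds}
1-t^{-1}\le g(t)\le t-1,\qquad g'(t)\ge\max\{1,t\}^{-2}.
\end{equation}

In two situations neither (C) nor (T) is needed. The contraction estimate behind this is of the
type used in \cite{LP1,Pa}. It shows that monotone continuity can be omitted from the existence,
uniqueness and comparison statements of \cite{Hi,HSW,HL}; compare \cite[Remark 4.6]{Hi}.

\begin{prop}\label{P-contr}
Let $M$ be any mean on $\cD$ and let $A\in\cD_\sigma$. Assume either that $A\in L^\infty$ or that
\begin{equation}\label{eq-elastic}
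\inf_{\omega\in\Omega,\,t>0}\frac{tf_\omega'(t)}{f_\omega(t)}>0.
\end{equation}
Then $F$ attracts to a point $M_\sigma(A)$. The resulting map $M_\sigma$, on $L^\infty$ or on
$\cD_\sigma$ respectively, is a mean, and it inherits each of {\rm(C)} and {\rm(K)} from $M$.
\end{prop}

\begin{proof}
Let $\alpha:=\dT(X,Y)$ and $\hat A:=X^{-1/2}AX^{-1/2}$. Suppose that
$tf_\omega'(t)/f_\omega(t)\ge\kappa$ on an interval containing the spectra of $\hat A$ and
$e^{-\alpha}\hat A$. Then
$$
Y\sigma A\le(e^\alpha X)\sigma A=e^\alpha X^{1/2}f(e^{-\alpha}\hat A)X^{1/2}
\le e^{(1-\kappa)\alpha}(X\sigma A),
$$
so $F(Y)\le e^{(1-\kappa)\alpha}F(X)$. Under \eqref{eq-elastic}, $F$ is therefore a strict
contraction of $(\bP,\dT)$.

If instead $A$ takes values in $\Sigma_\delta$, then $F(\Sigma_\delta)\subset\Sigma_\delta$. For
$X,Y\in\Sigma_\delta$ the two spectra lie in $[\delta^4,\delta^{-4}]$. Apply \eqref{eq-gbounds} to
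$(f_\omega-1)/f_\omega'(1)$ and use $f_\omega(t)\le\max\{1,t\}$. We find that $\kappa=s\delta^8$
works, so $F$ is a strict contraction of $\Sigma_\delta$ for every small $\delta$.

In both cases Banach's theorem shows that $F$ attracts to a point. The other assertions follow as
in the proof of Theorem \ref{T-main}\,(2).
\end{proof}

Condition \eqref{eq-elastic} is sharp. Let $\Omega=[0,1)$ with Lebesgue measure, and call $M$
\emph{law invariant} if $M(A)$ depends only on the distribution of $A$.

\begin{example}\label{E-nonunique}
Let $\sigma\ne\fl$ be a Kubo--Ando mean with $\inf_{t>0}tf'(t)/f(t)=0$, for instance the
two-variable arithmetic mean. We construct a law invariant mean $M$ on $L^0$ satisfying (T), and an
$A\in L^0$, such that $xI$ solves \eqref{eq-main} for every $x\in[1/2,1]$.

Choose $t_n>0$ with $t_nf'(t_n)\le2^{-n}f(t_n)$ for $n\ge1$. By concavity,
\begin{equation}\label{eq-flat}
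0\le\log f(yt_n)-\log f(t_n)\le2^{-n},\qquad1\le y\le2.
\end{equation}
Let $A=aI$, where the distribution of $a$ has atoms at $1/2$, at $1$ and at every $t_n$. For each
of these atoms $t$, choose a nondegenerate compact interval $J_t\subset(0,1)$ on which the quantile
function of $a$ equals $t$. Fix a unit vector $\xi$. For $B\in L^0$, let $m_t(B)$ be the average
over $J_t$ of the logarithm of the quantile function of $\langle\xi,B\xi\rangle$. Define
$$
a_n:=m_{t_n}-\log f(t_n),\qquad b_1:=a_1,\qquad
b_{n+1}:=\max\bigl\{b_n-2^{-n},\,\min\{b_n,a_{n+1}\}\bigr\}.
$$
Since $|b_{n+1}-b_n|\le2^{-n}$, the $b_n$ converge uniformly to a functional $b$. Put
$$
M(B):=\exp\bigl(\operatorname{median}\{m_{1/2}(B),b(B),m_1(B)\}\bigr)I.
$$

Each of $m_t,a_n,b_n,b$ is monotone and increases by $\log c$ when $B$ is replaced by $cB$. Each is
also continuous under convergence of $\langle\xi,B\xi\rangle$ in distribution. As $m_t(I)=0$, the
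map $M$ is a mean. The continuity just noted gives (T), and it also gives the monotone continuity
required in \cite[Definition 2.5]{HL}.

Now let $B=f(yA)$ with $1\le y\le2$. By \eqref{eq-flat}, $0\le a_n(B)\le2^{-n}$. Induction gives
$0\le b_n(B)\le2^{-n}$, so $b(B)=0$. Moreover,
$m_{1/2}(B)=\log f(y/2)\le0\le\log f(y)=m_1(B)$. Hence $M(B)=I$, which says that
$F(y^{-1}I)=y^{-1}I$.
\end{example}

Thus, for a given $\sigma\ne\fl$, equation \eqref{eq-main} is uniquely solvable for all means $M$
and all $A\in\cD_\sigma$ if and only if $\inf_{t>0}tf'(t)/f(t)>0$. The masses of the atoms in the
example can decay as fast as we like, so no moment condition restores uniqueness.

The next result replaces the compactness arguments of \cite{Hi}.

\begin{prop}\label{P-stable}
Let $F,F_k:\bP\to\bP$ be monotone and $\dT$-nonexpansive maps that attract to $X_0$ and $X_k$,
respectively. If $F_k(X)\to F(X)$ in norm for each $X$, then $X_k\to X_0$ in norm.
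\end{prop}

\begin{proof}
By nonexpansiveness and induction, $F_k^n(X)\to F^n(X)$ for each fixed $n$. Given $c>1$, choose $n$
such that $F^n(cX_0)<cX_0$ and $F^n(c^{-1}X_0)>c^{-1}X_0$. These strict inequalities also hold for
$F_k^n$ when $k$ is large. Iterating $F_k^n$ gives $c^{-1}X_0\le X_k\le cX_0$.
\end{proof}

\begin{cor}\label{C-stable}
\begin{itemize}
\item[\rm(1)] Let $M$ be a mean of $n$ variables, and let $\sigma_j,\sigma_{j,k}\ne\fl$ for
$1\le j\le n$. If the representing function of $\sigma_{j,k}$ converges pointwise on $(0,\infty)$
to that of $\sigma_j$, then
$M_{(\sigma_{1,k},\dots,\sigma_{n,k})}(A)\to M_{(\sigma_1,\dots,\sigma_n)}(A)$ in norm for each
$A\in\bP^n$.
\item[\rm(2)] Let $M$ satisfy {\rm(C)} and {\rm(T)}. Suppose that $M(A_k)\to M(A)$ in norm whenever
$A_k\to A$ a.e.\ and $B\le A_k\le B'$ for some $B,B'\in\cD$. Then $M_\sigma$ has the same property
on $\cD_\sigma$.
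\end{itemize}
\end{cor}

\begin{proof}
In (1) the representing functions converge locally uniformly, being monotone with a continuous
limit. Hence $\dT(X\sigma_{j,k}A_j,X\sigma_jA_j)\to0$. In (2), $X\sigma A_k\to X\sigma A$ a.e.\ and
$X\sigma B\le X\sigma A_k\le X\sigma B'$. In both cases Proposition \ref{P-stable} applies.
\end{proof}

\section{Means of probability measures}

In this section $\dim\cH=\infty$, $\Omega=[0,1)$ with Lebesgue measure, and $\bE$ is the Bochner
integral. The distributions of the elements of $L^0$ are exactly the Borel probability measures on
$\bP$ carried by a separable set. By Strassen's theorem \cite{St}, two such measures satisfy
$\mu\le\nu$ in the stochastic order if and only if they are the distributions of some $A\le B$.
Monotone maps of probability measures are thus the same as law invariant monotone maps of random
operators, and \eqref{eq-main} becomes \eqref{eq-intro}.

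Monotone continuity, congruence invariance and concavity appear as separate conditions in
\cite{Hi,HL}. We first show that congruence invariance alone yields all that Theorem \ref{T-main}
requires.

\begin{thm}\label{T-auto}
Let $M$ be a law invariant and congruence invariant mean on $L^\infty$. Then $M$ is a concave
operator mean, and
\begin{equation}\label{eq-AMH}
(\bE A^{-1})^{-1}\le M(A)\le\bE A.
\end{equation}
If $A_k\to A$ in probability and all take values in one $\Sigma_\delta$, then $M(A_k)\to M(A)$ in
norm. In particular, $M$ satisfies {\rm(T)}.
\end{thm}

\begin{proof}
Let $\cS$ be the set of step functions with rational break points. The adjoint $M^*$ satisfies the
same hypotheses as $M$, so each step below applies to it as well.

\emph{Step 1: {\rm(K)} and {\rm(C)} hold on $\cS$.} Let $A,B\in\cS$ and $C^*AC\le B$. Suppose first
that $C$ has finite rank. For small $\eps>0$, the operator $C_\eps:=C+\eps I$ is invertible and
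$C_\eps^*AC_\eps\le(1+O(\eps))B$. Hence $C_\eps^*M(A)C_\eps\le(1+O(\eps))M(B)$, and we let
$\eps\to0$.

For general $C$ we use a quasicentral approximate unit \cite[Theorem 1]{Ar}. This is a net of
finite rank operators $0\le Q_i\le I$ such that $Q_i\to I$ strongly and $\|Q_iY-YQ_i\|\to0$ for
every $Y\in B(\cH)$. Since $B$ has finitely many values, for each $\eps>0$ we eventually have
$$
Q_iBQ_i=B^{1/2}Q_i^2B^{1/2}+o(1)\le(1+\eps)B.
$$
The finite rank case, applied to $CQ_i$, gives $Q_iC^*M(A)CQ_i\le(1+\eps)M(B)$. Passing to the
limit proves (K) on $\cS$. The proof of Lemma \ref{L-concave} then gives (C) on $\cS$.

View $B\in\cS$ as an $n$-tuple of values on intervals of equal length. A doubly stochastic matrix
$T$ is a convex combination of permutation matrices. So concavity and law invariance give
\begin{equation}\label{eq-mix}
M(B)\le M(TB).
\end{equation}
A constant $X$ has mean $X$ by congruence invariance. In particular, $M(B)\le\bE B$.

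\emph{Step 2: changing a step function on a small set.} Let $B\in\cS$ take values in
$\Sigma_\delta$, where $\delta<1$. Let $E$ be a union of some of the $n$ intervals, with
$0<p:=|E|\le1/2$. Write $B^{(\beta)}$ for the function equal to $\beta I$ on $E$ and to $B$ off
$E$. We claim that
\begin{equation}\label{eq-small}
M(B^{(1/\delta)})-M(B^{(\delta)})\le8p\delta^{-5}I.
\end{equation}
Put $p':=p/(1-p)\le2p$, and define $T$ as follows. On $E$, the value of $TY$ is the average of $Y$
over the complement of $E$. Off $E$, it is $(1-p')Y$ plus $p'$ times the average of $Y$ over $E$.
The matrix $T$ is symmetric and stochastic, hence doubly stochastic.

For $Y:=(B^{(\delta/2)})^{-1}$ we have $TY\le\delta^{-1}I$ on $E$, and
$TY\le B^{-1}+4p\delta^{-1}I$ off $E$. Therefore $TY\le(1+4p\delta^{-2})(B^{(\delta)})^{-1}$. By
\eqref{eq-mix} for $M^*$,
$$
M(B^{(\delta)})\le(1+4p\delta^{-2})M(B^{(\delta/2)})\le M(B^{(\delta/2)})+4p\delta^{-3}I.
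$$
Since $\beta\mapsto M(B^{(\beta)})$ is concave and increasing, its increment over
$[\delta,1/\delta]$ is at most $2\delta^{-2}$ times its increment over $[\delta/2,\delta]$. This
proves \eqref{eq-small}.

\emph{Step 3: continuity.} Let $A,A'$ take values in $\Sigma_\delta$, and suppose that
$\dT(A,A')\le\eps$ outside a set of measure less than $p\le1/2$. By strong measurability, we can
partition $\Omega$ into sets $E,\Omega_1,\dots,\Omega_m$ of rational measure with $0<|E|<p$, and
choose $B_j\in\Sigma_\delta$, so that $\dT(A,B_j)\le\eps$ and $\dT(A,A')\le\eps$ on $\Omega_j$. Let
$B^{(\beta)}$ equal $B_j$ on $\Omega_j$ and $\beta I$ on $E$. Then
$A'\le e^{2\eps}B^{(1/\delta)}$ and $B^{(\delta)}\le e^\eps A$. By law invariance
\eqref{eq-small} applies, and so
$$
M(A')\le e^{3\eps}M(A)+8e^{2\eps}p\delta^{-5}I.
$$
The same holds with $A$ and $A'$ interchanged, which gives the stated continuity.

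\emph{Step 4: passing to $L^\infty$.} For $A\in L^\infty$, let $A_k\in\cS$ be its conditional
expectation on the dyadic intervals of length $2^{-k}$. Then $A_k\to A$ in probability, so
$M(A_k)\to M(A)$. If $C^*AC\le B$, then $C^*A_kC\le B_k$. Thus (K) and the upper bound in
\eqref{eq-AMH} pass from $\cS$ to $L^\infty$. The lower bound is the upper bound for $M^*$, and
concavity follows from Lemma \ref{L-concave}.
\end{proof}

We now define the natural domain of such an $M$. It depends only on the values of $M$ at
scalar-valued arguments, and these values are scalars. For a measurable function $w\ge0$ put
$$
\Delta_M(w):=\sup_{N>0}\bigl\|M((1+\min\{w,N\})I)\bigr\|-1.
$$
The functional $\Delta_M$ is monotone, and $\Delta_M(cw)\le c\Delta_M(w)$ for $c\ge1$ by concavity.
Also $\Delta_M(w)\le\bE w$ by \eqref{eq-AMH}. Hence
$$
\cI(M):=\{u\ge0:\Delta_M((1+u)1_E)\to0\ \text{as}\ |E|\to0\}
$$
is a growth class containing all integrable $u\ge0$. The \emph{natural domain} of $M$ is
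$$
\cD(M):=\{A\in L^0:\|A\|\in\cI(M),\ \|A^{-1}\|\in\cI(M^*)\}.
$$

\begin{thm}\label{T-measure}
Let $M$ be a law invariant and congruence invariant mean on $L^\infty$, and let $\sigma\ne\fl$ be a
Kubo--Ando mean with representing function $f$.
\begin{itemize}
\item[\rm(1)] $M$ extends to a law invariant operator mean $\overline M$ on $\cD(M)$ satisfying
{\rm(T)}. Every domain on which $M$ has an extension to a mean satisfying {\rm(T)} is contained in
$\cD(M)$.
\item[\rm(2)] If $f(A)\in\cD(M)$, then $X=\overline M(X\sigma A)$ has a unique solution, and the
iteration converges to it geometrically in norm from every starting point. The solution defines a
law invariant operator mean satisfying {\rm(T)}, which extends $M_\sigma$ from $L^\infty$.
\item[\rm(3)] $\cD(M_\sigma)=\{A\in L^0:f(A)\in\cD(M)\}$.
\end{itemize}
\end{thm}

\begin{proof}
(1) For $\eps,\eta>0$ let $A_{\eps,\eta}:=\eps I+(A^{-1}+\eta I)^{-1}\in L^\infty$. Suppose that
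$A\le c(1+u)I$ and $A^{-1}\le c(1+v)I$, where $c\ge1$ is constant and $u,v\ge0$. Then
$A_{\eps,\eta}\le(c+\eps)(1+u)I$ and $A_{\eps,\eta}^{-1}\le(c+\eta)(1+v)I$, so
\begin{equation}\label{eq-trunc}
\frac{I}{(c+\eta)(1+\Delta_{M^*}(v))}\le M(A_{\eps,\eta})\le(c+\eps)(1+\Delta_M(u))I.
\end{equation}
For $A\in\cD(M)$, take $u=\|A\|1_E$ and $v=\|A^{-1}\|1_E$, where $E$ is the event
$\max\{\|A\|,\|A^{-1}\|\}>c$. If $c$ is large, then $\Delta_M(u)$ and $\Delta_{M^*}(v)$ are finite.
Hence the monotone strong limits
$$
\overline M(A):=\lim_{\eps\searrow0}\lim_{\eta\searrow0}M(A_{\eps,\eta})
$$
exist in $\bP$. The map $\overline M$ is law invariant. It agrees with $M$ on $L^\infty$, where
$A_{\eps,\eta}\to A$ uniformly in $\dT$. Applying \eqref{eq-trunc} to $A_E$ with $c=1$, for an
arbitrary event $E$, gives (T).

Next let $C^*AC\le B$ with $\gamma:=\|C\|^2>0$. The transformer inequality for the parallel sum
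gives $C^*A_{\eps,\eta}C\le B_{\gamma\eps,\eta/\gamma}$. So (K) passes from $M$ to $\overline M$.

Finally, let $\widetilde M$ be a mean on a domain $\cD$ that extends $M$ and satisfies (T). For
$A\in\cD$ put $B:=(2+\|A\|)I\in\cD$. Then
$$
1+\Delta_M((1+\|A\|)1_E)\le\|\widetilde M(B_E)\|\longrightarrow1\quad\text{as }|E|\to0,
$$
so $\|A\|\in\cI(M)$. The same argument for the adjoints gives $\|A^{-1}\|\in\cI(M^*)$.

(2) This is Theorem \ref{T-main} for $\overline M$. Law invariance follows from uniqueness.

(3) The inclusion $\supset$ follows from (2) and the maximality in (1), applied to $M_\sigma$. For
the converse we show that $u\in\cI(M_\sigma)$ implies $f(u)\in\cI(M)$. This suffices, because the
same statement then applies to $(M_\sigma)^*=(M^*)_{\sigma^*}$.

If $f$ is bounded there is nothing to prove, so let $f$ be unbounded. For bounded $v\ge0$, the
operator $X:=M_\sigma((1+v)I)$ satisfies $X\ge I$. Hence
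$$
M(f(1+v)I)\le M\bigl(X\sigma((1+v)I)\bigr)=X.
$$
Taking $v=\min\{w,N\}$ and letting $N\to\infty$, we get
$\Delta_M(f(1+w)-1)\le\Delta_{M_\sigma}(w)$ for every $w\ge0$. For $w=(1+u)1_E$,
$$
f(1+w)-1=(f(2+u)-1)1_E\ge\frac12\Bigl(1-\frac1{f(2)}\Bigr)(1+f(u))1_E.
$$
Since $f(2)>1$, it follows that $\Delta_M((1+f(u))1_E)\to0$ as $|E|\to0$.
\end{proof}

The domain $\cD(M)$ cannot be enlarged. Indeed, by Theorem \ref{T-main}\,(3), if $M$ is extended
to a unitarily invariant mean on a domain not contained in $\cD(M)$, then some equation
\eqref{eq-main} has no solution.

\begin{example}
For the arithmetic mean, $\cD(M)$ is given by $\bE\|A\|<\infty$. The deformed mean is therefore
defined exactly when $\bE f(\|A\|)<\infty$, in agreement with \cite{LeP}.

For the Karcher mean $G$ we have $G^*=G$ and $1+\Delta_G(w)=\exp\bE\log(1+w)$. So $\cD(G)$ is given
by $\bE\|\log A\|<\infty$, which is the first moment condition of \cite{LP2}. The natural domain of
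$G_\sigma$ is then given by $\bE\|\log f(A)\|<\infty$.

If $f$ is bounded above and away from zero, as is $f(t)=(1+2t)/(2+t)$, then $\cD(M_\sigma)=L^0$ for
every $M$. In this case the equation involves only the original values of $M$ on $L^\infty$.
\end{example}

\section{Two problems of Hiai}

Let $\cH$ and $\Omega$ be arbitrary again. Fix a probability measure $\bw$ on $\Omega$ that is
absolutely continuous with respect to the given one, and let $\bE$ now denote integration against
$\bw$. Call $A\in L^0$ \emph{integrable} if $\bE(\|A\|+\|A^{-1}\|)<\infty$. We say that a mean $M$
\emph{has weight} $\bw$ if \eqref{eq-AMH} holds for all integrable $A$ in its domain. For $n$
variables this is condition (G) of \cite{Hi}.

For a measurable family $g=(g_\omega)$ in $\fL$ and an integrable $A$, put
$$
K_g(X):=\bE\,g(X^{-1/2}AX^{-1/2}).
$$
The unique solvability of the generalized Karcher equation $K_g(X)=0$ is due to P\'alfia \cite{Pa}
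for bounded data; see \cite{LeP} for integrable data. We also need norm continuity in $g$, which we
obtain by writing the equation in the form \eqref{eq-main}. An iteration of a similar shape, with
different functions, was used for the Karcher mean of matrices by Zhang \cite{Zh}.

\begin{lemma}\label{L-Karcher}
The equation $K_g(X)=0$ has a unique solution $\Lambda_g(A)\in\bP$. If $K_g(Y)\ge0$ then
$Y\le\Lambda_g(A)$, and if $K_g(Y)\le0$ then $Y\ge\Lambda_g(A)$. If $g_{k,\omega}(t)\to g_\omega(t)$
for all $\omega$ and $t$, then $\Lambda_{g_k}(A)\to\Lambda_g(A)$ in norm.
\end{lemma}

\begin{proof}
Put $g^-(t):=g(t)/(t-1)$ and $g^+(t):=tg^-(t)$, with $g^\pm(1):=1$. Then $g=g^+-g^-$. By
\eqref{eq-rep}, $g^+$ and $1/g^-$ are positive operator monotone functions, so they represent
Kubo--Ando means $\rho$ and $\rho'$. With $\#$ denoting the geometric mean, define
$$
F_g(X):=\bE[X\rho A]\ \#\ \bigl(\bE[(X\rho'A)^{-1}]\bigr)^{-1}.
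$$
The arithmetic, harmonic and geometric means are monotone, homogeneous and concave. Hence $F_g$ is
monotone, concave and $\dT$-nonexpansive.

Let $\hat A:=X^{-1/2}AX^{-1/2}$ and $S_\pm:=\bE g^\pm(\hat A)$. Then
$$
X^{-1/2}F_g(X)X^{-1/2}=S_+\#S_-^{-1},\qquad S_+-S_-=K_g(X).
$$
The operator $Z=S_+\#S_-^{-1}$ is the unique positive solution of $ZS_-Z=S_+$. So $F_g(X)=X$ if
and only if $K_g(X)=0$. By monotonicity and homogeneity of $\#$, the relations $K_g(X)\le0$,
$\ge0$, $>0$ imply $F_g(X)\le X$, $\ge X$, $>X$, respectively. By \eqref{eq-gbounds},
$$
K_g(xI)\le x^{-1}\bE A-I,\qquad K_g(x^{-1}I)\ge I-x^{-1}\bE A^{-1}.
$$
Lemma \ref{L-Du} and \eqref{eq-comp} now give the first two assertions.

If $g_k\to g$ pointwise, then $g_k^\pm\to g^\pm$ locally uniformly for each $\omega$, and
$0<g_k^\pm(t)\le t+t^{-1}$. Dominated convergence gives $F_{g_k}(X)\to F_g(X)$ in norm, and
Proposition \ref{P-stable} applies.
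\end{proof}

\begin{thm}\label{T-boundary}
Let $M$ be a mean with weight $\bw$, and let $A$ be integrable. Let $\sigma_k$ be deforming
families with $f_{k,\omega}'(1)=s_k$ for all $\omega$. Assume that $s_k\to0$ and that
$g_k:=(f_k-1)/s_k$ converges pointwise to $g$. If $X_k=M(X_k\sigma_kA)$, then
$X_k\to\Lambda_g(A)$ in norm.
\end{thm}

\begin{proof}
The functions $g_k$ and $\tilde g_k:=(1-1/f_k)/s_k=g_k/f_k$ belong to $\fL$. By
\eqref{eq-gbounds}, so does $g$. Since $f_k=1+s_kg_k\to1$, also $\tilde g_k\to g$.

The inequality $X_k\le\bE[X_k\sigma_kA]$ says that $K_{g_k}(X_k)\ge0$. The inequality
$X_k^{-1}\le\bE[(X_k\sigma_kA)^{-1}]$ says that $K_{\tilde g_k}(X_k)\le0$. By Lemma
\ref{L-Karcher},
$$
\Lambda_{\tilde g_k}(A)\le X_k\le\Lambda_{g_k}(A),
$$
and both bounds converge in norm to $\Lambda_g(A)$.
\end{proof}

For $s\in(0,1]$ and $r\in[-1,1]$, let $\fp_{s,r}$ be the weighted power mean, represented by
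$(1-s+st^r)^{1/r}$, or by $t^s$ when $r=0$. Put $\ell_r(t):=(t^r-1)/r$ and $\ell_0:=\log$.

\begin{cor}\label{C-problem}
Let $M$ be a mean of $n$ variables with weight $\bw=(w_1,\dots,w_n)$, and let $A\in\bP^n$. The map
$$
(s,r_1,\dots,r_n)\longmapsto M_{(\fp_{s,r_1},\dots,\fp_{s,r_n})}(A)
$$
has a norm continuous extension to $[0,1]\times[-1,1]^n$. Its value at $s=0$ is the unique solution
of $\sum_jw_j\ell_{r_j}(X^{-1/2}A_jX^{-1/2})=0$.
\end{cor}

\begin{proof}
Continuity for $s>0$ is Corollary \ref{C-stable}\,(1), and continuity within the face $s=0$ is
Lemma \ref{L-Karcher}. For fixed $t$, the representing function of $\fp_{s,r}$ equals
$1+s\ell_r(t)+O(s^2)$, uniformly in $r\in[-1,1]$. So Theorem \ref{T-boundary} gives continuity as
$s\searrow0$.
\end{proof}

Corollaries \ref{C-stable}\,(1) and \ref{C-problem} contain Proposition 4.9 and Theorems 4.10 and
4.11 of \cite{Hi}, without the assumption $\dim\cH<\infty$. This solves \cite[Problem 4.12]{Hi}.
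They also allow exponents $r_j$ of mixed signs. The norm convergence of the power means to the
Karcher mean, which is a special case, was proved in \cite{LP2}.

We turn to \cite[Problem 3.12]{Hi}, which asks whether any mean other than a weighted power mean
satisfies $\sigma_\sigma=\sigma$. On scalars this is the balancing equation of Aumann \cite{Au},
who showed that its symmetric analytic solutions are quasi-arithmetic; see \cite{Ki} for an
account. That result covers symmetric $\sigma$. The following power series argument covers every
weight.

\begin{thm}\label{T-self}
A Kubo--Ando mean $\sigma\ne\fl$ satisfies $\sigma_\sigma=\sigma$ if and only if
$\sigma=\fp_{\alpha,r}$ for some $\alpha\in(0,1]$ and $r\in[-1,1]$.
\end{thm}

\begin{proof}
The identity $\sigma_\sigma=\sigma$ means that $x=f(t)$ solves $x=(x\sigma1)\sigma(x\sigma t)$ for
each $t>0$. In terms of $\phi(u):=\log f(e^u)$, it reads
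\begin{equation}\label{eq-balance}
a+\phi(b-a)=0,\qquad\text{where}\quad a:=\phi(-\phi(u)),\quad b:=\phi(u-\phi(u)).
\end{equation}
The power means satisfy it, since the substitution $t\mapsto\ell_r(t)$ turns them into weighted
arithmetic means.

Conversely, assume \eqref{eq-balance} and let $\alpha:=f'(1)$. Let $\phi_r,a_r,b_r$ be the
functions corresponding to $\fp_{\alpha,r}$. Then
$$
\phi_r(u)=\alpha u+\tfrac12r\alpha(1-\alpha)u^2+O(u^3).
$$
The tangent line inequalities at $1$ for $f$ and $f^*$ give $\phi_{-1}\le\phi\le\phi_1$. This
settles the case $\alpha=1$. For $0<\alpha<1$ it shows that $\phi''(0)=\phi_r''(0)$ for some
$r\in[-1,1]$.

Suppose that $\phi\ne\phi_r$. By analyticity, $\phi-\phi_r=cu^n+O(u^{n+1})$ with $c\ne0$ and
$n\ge3$. Write $\equiv$ for equality modulo $O(u^{n+1})$. If $y=\beta u+O(u^2)$ and
$y-y_r\equiv\gamma u^n$, then
$$
\phi(y)-\phi_r(y_r)\equiv(c\beta^n+\alpha\gamma)u^n.
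$$
This rule gives
$$
a-a_r\equiv c\bigl((-\alpha)^n-\alpha\bigr)u^n,\qquad
b-b_r\equiv c\bigl((1-\alpha)^n-\alpha\bigr)u^n.
$$
Also $b-a=\alpha u+O(u^2)$. Subtract \eqref{eq-balance} for $\phi_r$ from \eqref{eq-balance} for
$\phi$ and use the rule once more. We obtain
$$
(1-\alpha)(-\alpha)^n+\alpha(1-\alpha)^n+\alpha^n-\alpha=0.
$$
But for $n\ge3$ the left-hand side is strictly smaller than
$(1-\alpha)\alpha^2+\alpha(1-\alpha)^2+\alpha^2-\alpha$, which equals $0$. This contradiction shows
that $\phi=\phi_r$.
\end{proof}

\section{Final remark}

Theorem \ref{T-main}\,(1)--(3) holds in every dimension, but concavity is derived from congruence
invariance only when $\dim\cH=\infty$. Some restriction is needed: for $\dim\cH=1$, the mean in
Example \ref{E-nonunique} is an operator mean satisfying (T), and uniqueness fails. We do not know
whether (C) can be replaced by congruence invariance in Theorem \ref{T-main}\,(1) when
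$2\le\dim\cH<\infty$.

The maximality in Theorem \ref{T-measure} is among domains defined by conditions on $\|A\|$ and
$\|A^{-1}\|$, and weak notions of integrability are not treated here. Nor do we assert that
$\overline M$ is the only operator mean on $\cD(M)$ that extends $M$ and satisfies (T). Theorem
\ref{T-main} applies to every such extension.

\end{document}
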